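\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Small Heights in Large Extensions of $\mathbb{Q}^{ab}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Av}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{abstract}
We construct a pseudo algebraically closed (PAC) field of algebraic numbers which contains all roots of unity and has the Bogomolov property. Its absolute Galois group is free, and all of its finite extensions have the Bogomolov property as well. More generally, if the primes ramifying in a field $F\subseteq\Qb$ have density zero, then $F(\mu_\infty)$ has a PAC Galois extension in which every new element has height greater than $10^{-6}$. The main step is to make Silverman's discriminant inequality usable over $F(\mu_\infty)$, where relative discriminants become trivial.
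\end{abstract}

\maketitle

\section{Introduction}

All fields of algebraic numbers below are subfields of $\Qb\subseteq\C$, and $h$ is the absolute logarithmic Weil height. We write $\mu_m$, $\mu_{p^\infty}$ and $\mu_\infty$ for the groups of roots of unity of order dividing $m$, of $p$-power order, and of any order. A prime is unramified in a field $F$ if it is unramified in every number field contained in $F$. A field $N$ is \emph{pseudo algebraically closed} (PAC) if each absolutely irreducible variety over $N$ has a point with coordinates in $N$. Once and for all we put
$$c=10^{-6}.$$

Amoroso and Dvornicich \cite{AD} proved that $h(\alpha)\geq\frac{\log5}{12}$ for every non-zero $\alpha$ in $\Q^{ab}=\Q(\mu_\infty)$ which is not a root of unity. We will show that one can adjoin to $\Q^{ab}$ a point on every absolutely irreducible variety and still keep a gap.

\begin{theorem}\label{main}
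Let $F\subseteq\Qb$ be a field such that the primes ramifying in $F$ have Dirichlet density zero. Then $F(\mu_\infty)$ has a Galois extension $N$, whose group is an infinite direct product of symmetric groups, such that $N$ is PAC and
$$h(\alpha)>c\qquad\text{for all }\alpha\in N\setminus F(\mu_\infty).$$
\end{theorem}

Following Bombieri and Zannier \cite{BZ}, a field has the \emph{Bogomolov property} if the positive values of $h$ on it are bounded away from zero. The standard examples are the field $\Q^{tr}$ of totally real numbers \cite{Sch}, the totally $p$-adic numbers \cite{BZ}, the abelian extensions of a number field \cite{AZ}, and the field generated by the torsion of an elliptic curve over $\Q$ \cite{Ha}. In each case the gap comes from a restriction at a single place. A PAC field has no visible restriction of this kind, since its henselizations are algebraically closed (\cite{FJ}, Section 11.5).

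Amoroso, David and Zannier (\cite{ADZ}, Problem 6.1) asked whether a PAC field can have the Bogomolov property. Pottmeyer \cite{Po} gave the first examples, which are finite extensions of $\Q^{tr}$. Fehm \cite{Fe} then found PAC fields with the Northcott property, that is, with only finitely many elements below each height bound; see also \cite{CF}. All of these fields avoid roots of unity. Those of Fehm contain finitely many, and those of Pottmeyer lose the Bogomolov property as soon as one root of unity other than $\pm1$ is adjoined. So they leave open the following.

\begin{question}\label{q}
Does the theorem of Amoroso and Dvornicich extend, with some positive constant, to a PAC field containing $\Q^{ab}$?
\end{question}

Theorem \ref{main} with $F=\Q$ gives a positive answer. In Example \ref{ex1} we will see that this field has free absolute Galois group and that the Bogomolov property holds in all of its finite extensions. In Example \ref{ex2} we obtain PAC fields with the Bogomolov property which also contain the $m$-power torsion of a given elliptic curve over $\Q$.

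Let us describe the difficulty. The usual way to enlarge a field without creating small points is to make the relative discriminant large and to apply Silverman's inequality \cite{Si}; see \cite{Wi} and \cite{Gr}. Over $\Q^{ab}$ this gives nothing. Indeed, for any extension $L/K$ of number fields, the relative root discriminant of $L(\mu_m)/K(\mu_m)$ tends to $1$ as $m$ becomes more divisible, by results of Tate \cite{Ta}. The recent height gap for fields of bounded root discriminant (see \cite{JT}) does not apply to $\Q^{ab}$ either. Our way out is to spread the ramification of $L/K$ thinly over many primes.

\begin{definition}
For a number field $K$ and a prime $p$ let
$$r_p(K)=\sum_{\p\mid p,\ \p\text{ ramified over }\Q}\frac{[K_\p:\Q_p]}{[K:\Q]}.$$
This quantity does not decrease when $K$ grows. For an arbitrary field $F\subseteq\Qb$ let $r_p(F)$ be its supremum over the number fields in $F$.
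\end{definition}

\begin{theorem}\label{descent}
Let $F\subseteq\Qb$ be any field and let $p$ be a prime with
\begin{equation}\label{thin}
\Big(r_p(F)+\frac1{p-1}\Big)\log p\leq c.
\end{equation}
Then every $\alpha\in F(\mu_{p^\infty})$ with $h(\alpha)\leq c$ is the product of an element of $\mu_{p^\infty}$ and an element of $F$.
\end{theorem}

Thus a small point does not involve the roots of unity which would absorb thin ramification, and so it does feel this ramification. It is essential that $c$ is independent of $p$. The congruences from inertia used in \cite{AD} and \cite{AZ} give a descent of this type only below a height of order $\frac{\log p}{p}$.

We do not know whether the field in Question \ref{q} can be made Galois over $\Q$, nor whether $\Q^{ab}$ can be replaced by the full maximal abelian extension of an arbitrary number field.

Section 2 contains the proof of Theorem \ref{descent}, which is self-contained. We compare the discriminant of a random basis with Hadamard's inequality and find that the phases of the conjugates of $\alpha$ are close to a character of $\Fp$. Detecting this by the fourth moment of the Fourier coefficients is an idea familiar from linearity testing and from Gowers' $U^2$-norm. In Section 3 we deduce Theorem \ref{main}. There the use of stable covers to reach a PAC field follows Fried and Jarden \cite{FJ76} and Fehm \cite{Fe}. Section 4 gives the applications.

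\section{Proof of Theorem \ref{descent}}

For an extension $L/K$ of number fields with relative discriminant $\mathfrak d_{L/K}$ we set
$$\delta(L/K)=\frac{\log\Nm\mathfrak d_{L/K}}{[L:\Q]},$$
where $\Nm$ is the absolute norm. The symbol $\Av_\tau$ denotes the mean over all embeddings $\tau:K\to\C$.

\begin{lemma}\label{det}
Let $n=[L:K]$, $\alpha\in L$ and $e\geq1$ an integer. Let $\beta_1,\dots,\beta_n$ be a $K$-basis of $L$ contained in the fractional ideal $(\mathcal O_L+\alpha\mathcal O_L)^e$. For $\tau:K\to\C$ let
$$A_\tau=\Big(\frac{\sigma(\beta_j)}{\max\{1,|\sigma(\alpha)|\}^{e}}\Big)_{\sigma,j},$$
where $\sigma$ runs through the extensions of $\tau$ to $L$. Then
$$\Av_\tau\log|\det A_\tau|\geq n\Big(\frac{\delta(L/K)}2-e\,h(\alpha)\Big).$$
\end{lemma}

\begin{proof}
Put $\mathfrak a=\mathcal O_L+\alpha\mathcal O_L$. The discriminant of the basis is a non-zero element of the fractional ideal $\Nm_{L/K}(\mathfrak a)^{2e}\mathfrak d_{L/K}$. Hence its norm to $\Q$ has absolute value at least $\Nm(\mathfrak a)^{2e}\Nm\mathfrak d_{L/K}$. The claim follows from
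$$[L:\Q]\,h(\alpha)=-\log\Nm\mathfrak a+\sum_{\sigma:L\to\C}\log\max\{1,|\sigma(\alpha)|\}.\qedhere$$
\end{proof}

If $L=K(\alpha)$ has degree $n\geq2$, we may take the basis $1,\alpha,\dots,\alpha^{n-1}$ and $e=n-1$. Hadamard's inequality gives $|\det A_\tau|\leq n^{n/2}$, and we recover Silverman's inequality
\begin{equation}\label{silverman}
\delta(K(\alpha)/K)\leq\log n+2(n-1)h(\alpha).
\end{equation}

\begin{lemma}\label{disc}
Let $F$ be a number field and $p$ a prime satisfying \eqref{thin}. For $k\geq1$ put $K=F(\mu_{p^{k-1}})$ and $L=F(\mu_{p^k})$. Then $[L:K]=p-1$ if $k=1$ and $[L:K]=p$ if $k\geq2$. Moreover $\delta(L/K)\geq\log p-c$.
\end{lemma}

\begin{proof}
Let $\zeta$ have order $p^k$. Since $r_p(F)<1$, some prime $\p\mid p$ of $F$ is unramified over $\Q$. At any such prime the minimal polynomial of $\zeta-1$ over $\Q$ is Eisenstein. This gives the degrees, and shows that $\zeta$ generates the ring of integers of $F_\p(\zeta)$ over that of $F_\p$. So above $\p$ the different of $L/K$ is generated by $p/(\zeta-1)$ if $k=1$ and by $p$ if $k\geq2$. Counting only these primes, we get
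$$\delta(L/K)\geq(1-r_p(F))\Big(1-\frac1{p-1}\Big)\log p\geq\log p-c.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
We may assume that $F$ is a number field and that $\alpha\neq0$. Choose $k\geq1$ with $\alpha\in L=F(\mu_{p^k})$, put $K=F(\mu_{p^{k-1}})$, and let $\zeta$ have order $p^k$. It suffices to prove that $\alpha\zeta^{-j}\in K$ for some $j$. This number has the same height as $\alpha$, so the theorem then follows by induction on $k$.

Note that \eqref{thin} forces $p>10^6$. Put $n=[L:K]\in\{p-1,p\}$ and $\omega=\zeta^{p^{k-1}}$. We identify $\Fp$ with $\{0,\dots,p-1\}$ and set $S=\{0,\dots,n-1\}$. The group $\Gal(L/K)$ consists of the automorphisms $\sigma_a$, $a\in S$, given by $\sigma_a(\zeta)=\omega^a\zeta$. We write $\alpha_a=\sigma_a(\alpha)$.

For each $\tau:K\to\C$ fix an extension to $L$, again called $\tau$. Define $u_\tau:\Fp\to\C$ by $u_\tau(a)=\tau(\alpha_a)/|\tau(\alpha_a)|$ for $a\in S$, and $u_\tau(a)=1$ for $a\notin S$. Expand
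$$u_\tau(a)=\sum_{t\in\Fp}\widehat u_\tau(t)\,\tau(\omega)^{at}.$$
By Parseval's identity, $\sum_t|\widehat u_\tau(t)|^2=1$. We put
$$\eta_\tau=1-\sum_{t\in\Fp}|\widehat u_\tau(t)|^4\geq0,\qquad\lambda_\tau=\frac1n\sum_{a\in S}\big|\log|\tau(\alpha_a)|\big|.$$
Then $\Av_\tau\lambda_\tau\leq h(\alpha)+h(\alpha^{-1})\leq2c$.

\emph{Step 1. We prove that $\Av_\tau\eta_\tau<\frac1{80}$.} Let $m=\frac{p+1}2$ and $\ell=n-p+m$. Then $\ell\in\{m-1,m\}$ and $n\leq2\ell$. Let $I\subseteq\Fp$ be any set with $m$ elements. The numbers $\zeta^i$, $i\notin I$, are linearly independent over $K$, and the numbers $\alpha\zeta^j$, $j\in\Fp$, span $L$. Hence there is a set $J\subseteq\Fp$ with $\ell$ elements, depending on $I$ but not on $\tau$, such that
$$\zeta^i\quad(i\notin I),\qquad\alpha\zeta^j\quad(j\in J)$$
is a basis of $L/K$. Apply Lemma \ref{det} to this basis, with $e=1$. By Lemma \ref{disc},
\begin{equation}\label{lower}
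\Av_\tau\log|\det A_\tau|\geq\frac n2\log p-\frac32nc\geq\frac n2\log p-3\ell c.
\end{equation}

For the upper bound we fix $\tau$ and drop it from the notation. Put $w_a=1/\max\{1,|\alpha_a|\}$. Up to factors of modulus one, the columns of $A$ are $(w_a\omega^{ai})_{a\in S}$ for $i\notin I$, and $(w_a\alpha_a\omega^{aj})_{a\in S}$ for $j\in J$. Those of the first kind have length at most $\sqrt p$. From the column of the second kind with index $j$ we subtract $\widehat u(i-j)$ times the column of the first kind with index $i$, for all $i\notin I$. Its entries become
$$w_a(\alpha_a-u(a))\,\omega^{aj}+w_a\sum_{i\in I}\widehat u(i-j)\,\omega^{ai}.$$
The first summand has modulus $1-e^{-x}\leq\sqrt x$, where $x=\big|\log|\alpha_a|\big|$. So by Parseval's identity the new column has length at most
$$\sqrt p\,\big(\sqrt\lambda+\sqrt{s_j}\big),\qquad\text{where }s_j=\sum_{i\in I}|\widehat u(i-j)|^2.$$
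We use Hadamard's inequality, then $\log y\leq y-1$ and $\sqrt s\leq1+\frac{s^2-1}4$. This yields
\begin{equation}\label{upper}
\log|\det A|\leq\frac n2\log p+\ell\sqrt\lambda+\frac14\Big(\sum_{j\in\Fp}s_j^2-\ell\Big).
\end{equation}
The right-hand side no longer involves $J$, and we average it over all $I$. A given element lies in $I$ with probability $\frac mp$. Two given distinct elements both lie in $I$ with probability $\frac{m(m-1)}{p(p-1)}=\frac m{2p}$. Therefore the mean of $\sum_js_j^2$ is
$$m(1-\eta)+\frac m2\eta\leq\ell+1-\frac\ell2\eta.$$
Now average \eqref{upper} over $I$ and $\tau$, and compare with \eqref{lower}. As $\ell\geq\frac{p-1}2\geq\frac1{2c}$, we obtain
$$\frac18\Av_\tau\eta_\tau\leq3c+\sqrt{2c}+\frac1{4\ell}\leq4c+\sqrt{2c}<\frac1{640}.$$

\emph{Step 2. We prove that $\alpha_{a_1}\alpha_{a_2}=\alpha_{a_3}\alpha_{a_4}$ whenever $a_1,\dots,a_4\in S$ satisfy $a_1+a_2=a_3+a_4$ in $\Fp$.} For each $\tau$ choose $t$ with $|\widehat u_\tau(t)|$ maximal, and let $z=\widehat u_\tau(t)/|\widehat u_\tau(t)|$. We have $|\widehat u_\tau(t)|\geq|\widehat u_\tau(t)|^2\geq1-\eta_\tau$. So the errors $\varepsilon_\tau(a)=|u_\tau(a)-z\,\tau(\omega)^{at}|$ satisfy
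$$\sum_{a\in\Fp}\varepsilon_\tau(a)^2=2p\,(1-|\widehat u_\tau(t)|)\leq2p\,\eta_\tau.$$
By the Cauchy--Schwarz inequality and Step 1,
\begin{equation}\label{error}
\Av_\tau\frac1n\sum_{a\in S}\varepsilon_\tau(a)\leq\sqrt{\frac p{40n}}<\frac16.
\end{equation}

Let $\gamma=\alpha_{a_1}\alpha_{a_2}/(\alpha_{a_3}\alpha_{a_4})$, so that $h(\gamma)\leq4c$. If $\sigma\in\Gal(L/K)$ satisfies $\sigma(\omega)=\omega^x$ and $\sigma(\zeta)=\omega^y\zeta$, then $\sigma(\alpha_a)=\alpha_{xa+y}$. These affine maps act simply transitively on $S$ and preserve the relation $a_1+a_2=a_3+a_4$. The factors $z\,\tau(\omega)^{at}$ therefore cancel in $\tau\sigma(\gamma)$, and
$$\Big|\frac{\tau\sigma(\gamma)}{|\tau\sigma(\gamma)|}-1\Big|\leq\sum_{i=1}^4\varepsilon_\tau(xa_i+y).$$
For every $v\in\C^*$ one has
$$\frac{|v-1|}{\max\{1,|v|\}}\leq\Big|\frac v{|v|}-1\Big|+\big|\log|v|\big|.$$
Let $v$ run through the images of $\gamma$ under all embeddings of $L$. By \eqref{error}, the arithmetic mean of the left-hand side is at most $\frac46+2h(\gamma)\leq\frac23+8c$. If $\gamma\neq1$, the product formula for $\gamma-1$ shows that its geometric mean is at least $e^{-h(\gamma)}\geq e^{-4c}$. This is impossible, and so $\gamma=1$.

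\emph{Step 3.} Put $\xi=\alpha_1/\alpha_0$. By Step 2 we have $\alpha_{a+1}\alpha_0=\alpha_a\alpha_1$ for $0\leq a\leq n-2$. Thus $\alpha_a=\alpha\xi^a$ for all $a\in S$. The relation $\alpha_{p-2}\alpha_2=\alpha_0^2$ gives $\xi^p=1$, so $\xi=\omega^j$ for some $j$. Then $\alpha\zeta^{-j}$ is fixed by every $\sigma_a$ and lies in $K$.
\end{proof}

The following consequence is our substitute for Silverman's inequality over a field containing all roots of unity.

\begin{corollary}\label{gap}
Let $L/K$ be a Galois extension of number fields of degree $n$. Let $P$ be a finite set of rational primes unramified in $K$, and let $R$ be a set of primes of $K$ lying above $P$. Assume that
\begin{enumerate}
\item[(a)] $\big(r_p(L)+\frac1{p-1}\big)\log p\leq c$ for each $p\in P$,
\item[(b)] for each $\p\in R$, the inertia groups above $\p$ generate $\Gal(L/K)$,
\item[(c)] $\sum_{\p\in R}\log\Nm\p\geq n^2[K:\Q]$.
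\end{enumerate}
Let $F\subseteq\Qb$ be any field in which the primes of $P$ are unramified. Then every $\alpha\in FL(\mu_\infty)$ with $h(\alpha)\leq c$ lies in $FK(\mu_\infty)$.
\end{corollary}

\begin{proof}
If $p\in P$ does not divide $m$, then $p$ is unramified in $F(\mu_m)$, and so $r_p(FL(\mu_m))=r_p(L)$. By (a) we can therefore apply Theorem \ref{descent} to the primes of $P$, one after the other. After multiplying $\alpha$ by a root of unity, we may assume that $\alpha\in FL(\mu_m)$ with $m$ prime to all $p\in P$. Hence $\alpha\in K'L$ for a number field $K'$ with $K\subseteq K'\subseteq FK(\mu_m)$. The primes of $P$ are unramified in $K'$.

By (b), each field $L_1$ with $K\subsetneq L_1\subseteq L$ is ramified over $K$ at every $\p\in R$. The set $R$ is not empty by (c), so $K'\cap L=K$. Thus $K'$ and $L$ are linearly disjoint over $K$, and $K'(\alpha)=K'L_1$ for an intermediate field $L_1$ of $L/K$.

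Suppose that $d=[L_1:K]\geq2$. Let $\p\in R$, and let $\mathfrak q\mid\p$ be a prime of $L_1$ ramified over $K$. By linear disjointness, for every prime $\p'\mid\p$ of $K'$ there is a prime of $K'L_1$ above both $\p'$ and $\mathfrak q$. Since $\p'$ is unramified over $K$, it must divide $\mathfrak d_{K'(\alpha)/K'}$. Now (c) and \eqref{silverman} give
$$n^2\leq\frac{\log\Nm\mathfrak d_{K'(\alpha)/K'}}{[K':\Q]}=d\,\delta(K'(\alpha)/K')\leq d\,(\log d+2dc)<d^2\leq n^2.$$
This contradiction shows that $\alpha\in K'$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We need two facts from field arithmetic. The first is that a field $N\subseteq\Qb$ is PAC as soon as every absolutely irreducible affine plane curve over $\Q$ has an $N$-point (\cite{FJ}, Theorem 11.2.3). The second is that the function field of such a curve contains a non-constant element $t$ whose Galois closure over $\Q(t)$ is regular over $\Q$ with group $S_s$, where $s$ is the degree of $t$ (\cite{FJ76}, Theorem 3.4; \cite{FJ}, Theorem 18.9.3).

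\begin{lemma}\label{step}
Let $C$ be an absolutely irreducible affine plane curve over $\Q$ with $C(\Q)=\emptyset$, and let $Z$ be a set of primes of Dirichlet density zero. Then there are $K$, $L$, $P$, $R$ satisfying the hypotheses of Corollary \ref{gap} such that
$$K\subseteq\Q^{ab},\qquad P\cap Z=\emptyset,\qquad C(L)\neq\emptyset,$$
and $\Gal(L/K)\cong S_s$ for some $s\geq2$. Moreover, $L\cap F(\mu_\infty)=K$ for every field $F$ in which the primes of $P$ are unramified.
\end{lemma}

\begin{proof}
By the second fact, $C$ is birational over $\Q$ to a curve $f(T,X)=0$, where $f\in\Z[T,X]$ is monic of degree $s$ in $X$ and has Galois group $S_s$ over $\Qb(T)$. We have $s\geq2$ because $C(\Q)=\emptyset$. Put $n=s!$.

The discriminant $g\in\Z[T]$ of $f$ is not a square in $\Qb[T]$. So $g=g_1^kg_2$ with $k$ odd, $g_1\in\Z[T]$ irreducible and non-constant, and $g_2\in\Z[T]$ prime to $g_1$. By Chebotarev's theorem, $g_1$ has a root modulo $p$ for a set of primes $p$ of positive density. For all but finitely many of them this root is simple and is not a root of $g_2$, and $g$ does not vanish on all of $\Fp$. For such $p$ there are integers $a_p$ and $b_p$ with
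$$p\nmid g(a_p),\qquad\ord_pg_1(b_p)=1,\qquad p\nmid g_2(b_p).$$
Let $P$ consist of $4n^2/c$ of these primes, all outside $Z$ and so large that $\frac{\log p}{p-1}\leq\frac c2$.

Next choose an abelian number field $K$ in which every $p\in P$ splits completely, and whose degree is so large that $\frac{\log p}{[K:\Q]}\leq\frac c4$ for all $p\in P$. For instance, adjoin to $\Q$ the square roots of sufficiently many primes congruent to $1$ modulo $\prod_{p\in P}p$. For each $p\in P$ we can then pick a non-empty proper subset $R_p$ of the primes of $K$ above $p$ with
\begin{equation}\label{mass}
\frac c4\leq\frac{|R_p|\log p}{[K:\Q]}\leq\frac c2.
\end{equation}
Let $R$ be the union of the $R_p$. Condition (c) follows from the lower bound in \eqref{mass}.

By the Chinese remainder theorem there is $\theta\in\mathcal O_K$ such that, for all $p\in P$ and $\p\mid p$,
$$\theta\equiv b_p\bmod\p^2\quad\text{if }\p\in R_p,\qquad\theta\equiv a_p\bmod\p\quad\text{if }\p\notin R_p.$$
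These congruences persist if we add an integer multiple of $\prod_{p\in P}p^2$ to $\theta$. Hilbert's irreducibility theorem over $K$ provides infinitely many specializations in $\Z$, so we may assume that $f(\theta,X)$ has Galois group $S_s$ over $K$. Let $L$ be its splitting field. After excluding finitely many $\theta$, we also have $C(L)\neq\emptyset$.

If $\p\mid p$ is not in $R_p$, then $\p\nmid g(\theta)$, so $\p$ is unramified in $L$. Hence $r_p(L)\leq|R_p|/[K:\Q]$, and (a) follows from the upper bound in \eqref{mass}. If $\p\in R_p$, then $\ord_\p g(\theta)=k$ is odd, so $\p$ ramifies in $K(\sqrt{g(\theta)})$. The inertia groups above $\p$ therefore generate a normal subgroup of $S_s$ which is not contained in $A_s$. This subgroup is $S_s$, which proves (b).

It remains to prove the last assertion. It suffices to show that $L\cap K'(\mu_m)=K$ for every $m$ and every number field $K'\supseteq K$ in which the primes of $P$ are unramified. By (b) we have $\Gal(K'L/K')\cong S_s$. The only non-trivial abelian subextension of $K'L/K'$ is $K'(\sqrt{g(\theta)})$. For $p\in P$, it is ramified at some but not all primes of $K'$ above $p$. On the other hand, all primes above $p$ have the same inertia group in $K'(\mu_m)/K'$, namely $\Gal(K'(\mu_m)/K'(\mu_{m'}))$, where $m'$ is the part of $m$ prime to $p$. So $K'L\cap K'(\mu_m)=K'$, and $L\cap K'(\mu_m)=L\cap K'=K$.
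\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C_1,C_2,\dots$ be the absolutely irreducible affine plane curves over $\Q$ without rational points. We apply Lemma \ref{step} to each in turn and obtain $K_j$, $L_j$, $P_j$. At the $j$-th step we let $Z$ consist of the primes $p\leq j$ and of the primes ramifying in
$$F_{j-1}=FL_1\cdots L_{j-1}.$$
Put $N_j=F_j(\mu_\infty)$ and $N=\bigcup_jN_j$. Every $C_j$ has a point in $N$, so $N$ is PAC.

Since $K_j\subseteq\Q^{ab}$, each $L_jN_0$ is Galois over $N_0=F(\mu_\infty)$. The last assertion of Lemma \ref{step} gives $L_j\cap N_{j-1}=K_j$. It follows that $\Gal(N/N_0)\cong\prod_j\Gal(L_j/K_j)$.

Finally, Corollary \ref{gap}, applied to $L_j/K_j$ and $F_{j-1}$, shows that an element of $N_j$ of height at most $c$ lies in $N_{j-1}$. By induction it lies in $N_0$.
\end{proof}

\section{Applications}

We begin with the answer to Question \ref{q}.

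\begin{example}\label{ex1}
Let $N$ be the field constructed above for $F=\Q$. It is PAC and contains $\Q^{ab}$. By Theorem \ref{main} and \cite{AD},
$$h(\alpha)>10^{-6}\qquad\text{for all }\alpha\in N^*\setminus\mu_\infty.$$

Every finite extension of $N$ has the Bogomolov property. Indeed, it has the form $MN$ for a number field $M$. Let $j_0$ exceed all primes ramifying in $M$. For $j>j_0$ the primes of $P_j$ are unramified in $MF_{j-1}$. So by Corollary \ref{gap}, all elements of $MN$ of height at most $c$ lie in $MF_{j_0}(\mu_\infty)$. This is an abelian extension of a number field, and it has the Bogomolov property by \cite{AZ}.

The absolute Galois group of $N$ is free profinite of countable rank. To see this, recall that $\Q^{ab}$ is Hilbertian by Kuyk's theorem (\cite{FJ}, Theorem 16.11.3). The field $N$ is a proper finite extension of the Galois extension $\Q^{ab}L_2L_3\cdots$ of $\Q^{ab}$, so it is Hilbertian by Weissauer's theorem (\cite{FJ}, Theorem 13.9.1). By Fried and V\"olklein \cite{FV}, a countable Hilbertian PAC field of characteristic zero has the stated absolute Galois group. Thus $N$ satisfies the analogue of Shafarevich's conjecture for $\Q^{ab}$ together with the analogue of the theorem of Amoroso and Dvornicich.
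\end{example}

Since Theorem \ref{main} creates no new small points, it also applies to larger fields for which a gap is known.

\begin{example}\label{ex2}
Let $Z$ be a set of primes of Dirichlet density zero, for instance the prime divisors of an integer $m$. Let $F$ be one of the following fields:
\begin{itemize}
\item the maximal abelian extension of a given number field which is unramified outside $Z$,
\item the field generated by the points of $p$-power order, $p\in Z$, on a given elliptic curve $E/\Q$.
\end{itemize}
Outside $Z$ only finitely many primes ramify in $F$. In the first case $F(\mu_\infty)$ has the Bogomolov property by \cite{AZ}. In the second case $F(\mu_\infty)\subseteq\Q(E_{\rm tors})$ by the Weil pairing, and \cite{Ha} applies. In both cases Theorem \ref{main} shows that $F(\mu_\infty)$ is contained in a PAC field with the Bogomolov property.
\end{example}

\begin{remark}
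Some hypothesis on the ramification of $F$ is necessary in Theorem \ref{descent}. For $F=\Q^{tr}$ and any $p$ we have $F(\mu_{p^\infty})=\Q^{tr}(i)$, which contains elements of arbitrarily small positive height (see \cite{Po}). By Schinzel's theorem \cite{Sch}, the set $\mu_\infty\Q^{tr}$ does not. We have not tried to optimize $c$. The numbers $2+\zeta$, with $\zeta$ of order $p$, show that the height bound in Theorem \ref{descent} cannot be raised to $\log3$.
\end{remark}

\end{document}
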